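\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\area}{\operatorname{area}}

\title[The geometric Achlioptas process]{A short proof of the threshold for the
geometric Achlioptas process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A player receives $n$ pairs of random points of the unit square, one pair at a
time, and keeps one point of each pair. Kept points at distance at most $r$ are
joined by an edge. M\"uller and Sp\"ohel proved that a component of linear order
becomes unavoidable when $r$ is of order $(n\log\log n)^{-1/3}$, or of order
$n^{-1/3}$ if the player sees all pairs in advance.

We give short, self-contained proofs of both theorems. The online player follows
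a single greedy rule, and the unavoidable component is assembled from crossings
of thin strips. The argument also gives sharper bounds. When $r^3$ is $c$ times
the cube of the threshold, optimal play leaves a proportion $\Theta(c^2)$ of the
vertices in the largest component for small $c$, and a proportion
$1-\Theta(c^{-2})$ for large $c$.
\end{abstract}

\maketitle

\section{Introduction}

Given finitely many points in the plane and a radius $r>0$, join every two points
that are at most $r$ apart. For $n$ independent uniform points of the unit square
this produces the \emph{random geometric graph}, a close relative of a model of
Gilbert~\cite{Gilbert}. It acquires a component of linear order, a \emph{giant},
when $r$ passes a certain constant multiple of $n^{-1/2}$; see
\cite[Chapter~10]{Penrose}. M\"uller and Sp\"ohel~\cite{MS} discovered that a
little control over the points postpones the giant until $r=n^{-1/3+o(1)}$, and
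they located the new threshold up to a constant factor. The purpose of this paper
is to give a simpler proof of their result.

\subsection{Our results}

Let $x_1,y_1,\dots,x_n,y_n$ be independent uniform points of $[0,1)^2$. In round
$t$ a player is shown $x_t$ and $y_t$ and keeps one of them, knowing nothing about
later rounds. We write $G$ for the geometric graph of radius $r$ on the $n$ kept
points. The player wants all components of $G$ to be small. Throughout, $\log$ is
the logarithm to base $2$, and \emph{w.h.p.} means with probability tending to $1$
as $n\to\infty$.

The following statement contains the main theorem of~\cite{MS}.

\begin{theorem}\label{thm:online}
There are functions $f,g\colon(0,\infty)\to(0,1)$ with $g<f$ such that, for every
fixed $c>0$ and $r=(c/(n\log\log n))^{1/3}$:
\begin{enumerate}
\item[(i)] under some strategy, w.h.p.\ every component of $G$ has fewer than
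$f(c)n$ vertices;
\item[(ii)] under every strategy, w.h.p.\ some component of $G$ has at least
$g(c)n$ vertices.
\end{enumerate}
Both $f(c)$ and $g(c)$ are $\Theta(c^2)$ as $c\downarrow0$, and both are
$1-\Theta(c^{-2})$ as $c\to\infty$.
\end{theorem}

The error probability in (ii) is uniform over all strategies, randomized ones
included. The last sentence of the theorem strengthens the conclusion
of~\cite{MS} that $f(c)\to0$ as $c\downarrow0$ and $g(c)\to1$ as $c\to\infty$.
Our orders for $f$ are implicit in that paper. Those for $g$ improve on the
bounds $\Omega(c^4)$ and $1-O(c^{-1/2})$ that its proofs give.

\medskip
\emph{The offline setting.}
Suppose instead that all $n$ pairs are revealed before any point is chosen. The
same geometric lemmas then give the second theorem of~\cite{MS}.

\begin{theorem}\label{thm:offline}
With the same functions $f$ and $g$, for every fixed $c>0$ and $r=(c/n)^{1/3}$,
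w.h.p.:
\begin{enumerate}
\item[(i)] for some choice of one point from each pair, every component of $G$
has fewer than $f(c)n$ vertices;
\item[(ii)] for every such choice, some component of $G$ has at least $g(c)n$
vertices.
\end{enumerate}
\end{theorem}

\subsection{Background and related work}

The iterated logarithm comes from load balancing. Azar, Broder, Karlin and
Upfal~\cite{ABKU} placed $n$ balls into $n$ bins, each ball going to the emptier
of two random bins. They showed that w.h.p.\ the fullest bin receives
$\log\log n+O(1)$ balls, and that no online rule does better. Their method is
known as \emph{layered induction}: the proportion of bins with at least $i+1$
balls is roughly the square of the proportion with at least $i$. We use this idea
in Lemmas~\ref{lem:fuse} and~\ref{lem:strip}, but we do not need their theorem.

\medskip
\emph{The Achlioptas process.}
In the original process of Achlioptas the player chooses between two random edges
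on a fixed vertex set. There the giant can be delayed by a constant
factor~\cite{BF,SW}, and by no more than that~\cite{BFW}. The geometric version
was introduced in~\cite{MS}. Ignasiak and Lichev~\cite{IL} have since studied how
quickly its player can achieve $k$-connectivity or Hamiltonicity on the torus. We
know of no earlier proof of Theorem~\ref{thm:online} or~\ref{thm:offline} other
than the one in~\cite{MS}.

\subsection{About the proofs}

Several ideas are taken from~\cite{MS}. These are the reduction to a grid of
boxes, the union bound that converts area into vertices, and the defence of a
thin barrier (offline, by matching pairs to parts of the barrier). So is the
two-stage plan for Theorem~\ref{thm:online}(ii), in which a coupon collector
estimate is followed by the forced completion of nearly full rows. We prove
everything that we use from this list. The simplification comes from the
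following changes.

\medskip
\emph{Lower bound proofs.}
The online strategy of~\cite{MS} groups the boxes into blocks and maintains a
changing list of dangerous blocks, whose positions serve as bins. Its analysis
combines Poissonization with the theorem of~\cite{ABKU}. We define the load of a
box directly, as the largest number of occupied boxes on a short path through it,
and always choose the smaller load. The occupied count of a path grows by at most
one per round, so layered induction applies to the paths themselves. There is
enough room to use Markov's inequality at every step.

\medskip
\emph{Upper bound proofs.}
In~\cite{MS} the giant is found by isoperimetric inequalities. Online they are
applied at two scales, together with a construction that links frames of
neighbouring blocks. Offline they are combined with an enumeration of separating
sets. We replace all of this by one observation. A path crossing a thin strip
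from end to end meets every transversal row of the strip, and nearly all of these
rows are completely occupied. The path therefore connects nearly the whole strip.
It remains to show that many strips are crossed. Online this is a computation of
an expected waiting time, and offline it is a Peierls-type count of paths.

\section{Preliminaries}

We fix $c>0$ and take $n$ sufficiently large. Implicit constants may depend on
$c$. Put $K:=2^{-13}/c$ and $\beta:=600/c$, and define
\[
f(c):=\begin{cases}1-K^2/20&\text{if }K<2,\\
2(\lfloor K/2\rfloor+1)^{-2}&\text{if }K\ge2,\end{cases}
\qquad
g(c):=\begin{cases}1-2\beta^2&\text{if }\beta\le1/2,\\
\frac15\lceil2\beta\rceil^{-2}&\text{if }\beta>1/2.\end{cases}
\]
These functions satisfy $0<g<f<1$ and have the orders stated in
Theorem~\ref{thm:online}.

In each proof we choose an integer $s=\Theta(1/r)$, so that $s=n^{1/3+o(1)}$, and
partition $[0,1)^2$ into $s^2$ half-open squares of side $1/s$. We call them
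\emph{boxes} and index them by $\{1,\dots,s\}^2$. A set of boxes is identified
with its union. A box is \emph{occupied} once it contains a kept point, and is
\emph{empty} until then. The \emph{distance} between two boxes is the
$\ell_\infty$-distance between their indices. A \emph{king's path} is a sequence
of distinct boxes in which consecutive boxes are at distance $1$. It is a
\emph{grid path} if consecutive boxes share a side.

\begin{lemma}\label{lem:count}
W.h.p.\ every set $A$ of boxes satisfies
\[
|\{t:x_t\in A\}|\le\area(A)\,n+n^{0.9}
\quad\text{and}\quad
|\{t:x_t,y_t\in A\}|\ge\area(A)^2\,n-n^{0.9}.
\]
\end{lemma}

\begin{proof}
For fixed $A$ both counts are binomial, with means $\area(A)n$ and $\area(A)^2n$.
By Hoeffding's inequality~\cite{Hoeffding}, each bound fails with probability at
most $\exp(-2n^{0.8})$. There are only $2^{s^2}=\exp(n^{2/3+o(1)})$ sets $A$.
\end{proof}

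\section{Lower bound proofs}

Both proofs use the following barrier, whose thickness is $h$ boxes.

\begin{lemma}\label{lem:barrier}
Let $h=o(s)$ be a positive integer. There are a set $B$ of at most $Khs$ boxes and
a partition of the other boxes into \emph{pieces} such that:
\begin{enumerate}
\item[(a)] boxes of different pieces are at distance more than $h$;
\item[(b)] on the event of Lemma~\ref{lem:count}, if $x_t$ is kept whenever
$x_t\notin B$ and no component of $G$ meets two pieces, then every component has
fewer than $f(c)n$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K\ge2$, put $u:=\lfloor K/2\rfloor+1$. For each $0<i<u$, place in $B$ the $h$
consecutive columns starting with column $\lceil is/u\rceil$, and the rows with
the same indices. The pieces are the $u^2$ remaining rectangles, each of area at
most $a:=u^{-2}$.

If $K<2$, put $\ell:=\lceil Ks/4\rceil$ and
$B:=\{(i,j):\ell-h<\max(i,j)\le\ell\}$. This cuts off a corner of the square and
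leaves two pieces, each of area at most $a:=1-K^2/16$.

In both cases $|B|\le Khs$, property (a) holds, and $a<f(c)$. In the situation
of (b), each component lies in $B\cup P$ for some piece $P$, and the point kept in
round $t$ lies in $B\cup P$ only if $x_t$ does. Hence the component has at most
$(a+Kh/s)n+n^{0.9}<f(c)n$ vertices.
\end{proof}

\subsection{Proof of part (i) of Theorem~\ref{thm:online}}

Set $s:=\lfloor1/r\rfloor$ and $k:=\lceil\log\log n\rceil$, so that
$n/s^3=(1+o(1))c/k$. Take $B$ from Lemma~\ref{lem:barrier} with $h:=2k$.

A \emph{fuse} is a king's path of $2k$ boxes, all in $B$. At any moment, the
\emph{load} of a box of $B$ is the largest number of occupied boxes in a fuse that
contains it (zero if there is no such fuse). Boxes outside $B$ have load $-1$.
Loads never decrease. The strategy is as follows.

\begin{quote}
\emph{Keep the point whose box has the smaller load. In a tie, keep $x_t$.}
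\end{quote}

\begin{lemma}\label{lem:fuse}
Under this strategy, w.h.p.\ no fuse becomes completely occupied.
\end{lemma}

\begin{proof}
For $0\le i\le k$, let $X_i$ be the number of boxes whose final load is at least
$k+i$, and put $z_i:=2^{-k-2^i}s$. Since $z_k\le s/n<1$, it suffices to prove that
$X_k\le z_k$ w.h.p.

We begin with $X_0$. A given box of $B$ can receive the kept point of a round only
if one offered point lies in that box and the other lies in $B$. This has
probability at most $2|B|/s^4$. Distinct boxes become occupied in distinct rounds.
A union bound over these rounds shows that $k$ given boxes of $B$ all become
occupied with probability at most $p^k$, where
\[
p:=\frac{2n|B|}{s^4}\le\frac{4Kkn}{s^3}=(4+o(1))Kc\le2^{-10}.
\]
There are at most $|B|8^{2k}$ fuses. Each has $2k$ boxes, and at most $4^k$
subsets of size $k$. Thus
\[
\Ee X_0\le2k\cdot|B|8^{2k}\cdot4^kp^k\le4Kk^2s\,4^{-k},
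\]
and Markov's inequality gives $\Pee(X_0>z_0)=O(k^22^{-k})$.

Now let $0\le i<k$. Call a round \emph{critical} if both offered points fall in
boxes whose load at the start of the round is at least $k+i$. A box counted by
$X_{i+1}$ lies on a fuse whose number of occupied boxes rose from $k+i$ to
$k+i+1$ in some round. The point kept in that round fell in a box of load at least
$k+i$. By the rule, so did the other point, and the round was critical. Every box
counted by $X_{i+1}$ is therefore at distance less than $2k$ from a box chosen in
a critical round. Hence $X_{i+1}$ is at most $16k^2$ times the number of critical
rounds.

Let $R$ count the critical rounds that start with at most $z_i$ boxes of load at
least $k+i$. Then $\Ee R\le n(z_i/s^2)^2$. If $X_i\le z_i$, then $R$ counts all
critical rounds. Since $z_i^2/z_{i+1}=2^{-k}s$, Markov's inequality gives
\[
\Pee(X_i\le z_i,\ X_{i+1}>z_{i+1})
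\le\frac{16k^2\,\Ee R}{z_{i+1}}
\le16k^22^{-k}\frac{n}{s^3}=O(k2^{-k}).
\]
Adding these bounds for $0\le i<k$ to the bound for $X_0$, we obtain
$\Pee(X_k>z_k)=O(k^22^{-k})=o(1)$.
\end{proof}

Since $r\le1/s$, adjacent vertices of $G$ lie in boxes at distance at most $1$. If
a component met two pieces, there would be a king's path of occupied boxes joining
different pieces. A shortest such path has all its inner boxes in $B$, and by
Lemma~\ref{lem:barrier}(a) there are at least $2k$ of them. It thus contains a
completely occupied fuse, which w.h.p.\ does not exist. The strategy keeps $x_t$
whenever $x_t\notin B$, so Lemma~\ref{lem:barrier}(b) finishes the proof. \qed

\subsection{Proof of part (i) of Theorem~\ref{thm:offline}}

Set $s:=\lfloor1/(6r)\rfloor$ and take $B$ from Lemma~\ref{lem:barrier} with
$h:=1$. Then
\[
e^2|B|n/s^4\le(216e^2+o(1))Kc<1/2.
\]
The probability that, for some $j\ge1$, some $j$ boxes of $B$ contain both points
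of $j+1$ pairs is at most
\[
\sum_{j\ge1}\binom{|B|}{j}\binom{n}{j+1}\Bigl(\frac{j}{s^2}\Bigr)^{2j+2}
\le\sum_{j\ge1}\frac{enj}{s^4}\Bigl(\frac{e^2|B|n}{s^4}\Bigr)^{j}
=O(n/s^4)=o(1).
\]
So w.h.p.\ any $i$ of the pairs that lie entirely in $B$ meet at least $i$ boxes,
for every $i$. By Hall's marriage theorem we can then keep one point from each of
these pairs so that no two kept points share a box. From every other pair we keep
a point outside $B$, preferring $x_t$. Each box of $B$ now holds at most one
vertex.

Suppose that some path of $G$ joins different pieces, and take a shortest one. Its
ends are at least $1/s\ge6r$ apart, so it has at least five inner vertices, all in
$B$. Five consecutive inner vertices are within $4r<1/s$ of each other, and hence
lie in at most two rows and two columns of boxes. Two of them share a box, a
contradiction. Lemma~\ref{lem:barrier}(b) again applies. \qed

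\section{Upper bound proofs}

\subsection{Preliminaries}

In both proofs we set
\[
q:=\lceil2\beta\rceil,\qquad b:=q\lceil(\log n)^2\rceil,\qquad
m:=\bigl\lceil\sqrt5/(rb)\bigr\rceil,\qquad s:=bm.
\]
Then $s=(\sqrt5+o(1))/r$ and $\sqrt5/s\le r$. Two vertices in the same box, or in
boxes that share a side, are therefore adjacent. Call a set of occupied boxes
\emph{connected} if any two of them are joined by a grid path within the set. All
vertices in a connected set belong to one component of $G$.

Divide the grid into $q^2$ square \emph{tiles} with side $s/q$ boxes. Cut each
tile into $b/q$ vertical \emph{strips} of width $m$, and also into $b/q$
horizontal strips of width $m$. There are $2qb$ strips in all, and each box lies
in two of them. A strip splits into $m$ \emph{lines} that run along it, each of
$s/q$ boxes. It also splits into $s/q$ \emph{rungs} that run across it, each of
$m$ boxes. A strip is \emph{open} if it contains a grid path of occupied boxes
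joining its two short sides, and is \emph{closed} otherwise.

\begin{lemma}\label{lem:giant}
On the event of Lemma~\ref{lem:count}, suppose that at the end at most
$s(\log n)^{3/2}$ boxes are empty and at most $\beta b$ strips are closed. Then
some component of $G$ has at least $g(c)n$ vertices.
\end{lemma}

\begin{proof}
For a tile $Q$, let $u$ and $v$ be the proportions of its vertical and of its
horizontal strips that are closed, and put $w_Q:=u+v$. We claim that a connected
set $A_Q$ covers a proportion at least $1-\min(w_Q,w_Q^2)-o(1)$ of $Q$.

If $w_Q\ge1$, take $A_Q=\emptyset$. Otherwise $Q$ has open strips in both
directions. Choose a crossing path in each open strip. Every vertical path meets
every horizontal one, so their union is connected. The path in a strip meets all
rungs of that strip. We may therefore add every completely occupied rung of every
open strip and still have a connected set $A_Q$. The open strips cover a
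proportion $1-uv$ of $Q$. Each empty box lies in two rungs, so $A_Q$ misses at
most $2ms(\log n)^{3/2}=o(s^2)$ boxes of the open strips. As
$uv\le w_Q^2\le w_Q$, the claim follows.

The average of $w_Q$ over the tiles is at most
$\beta b/(q^2\cdot b/q)=\beta/q\le1/2$. If $\beta\le1/2$, there is just one tile,
and $\area(A_Q)\ge1-\beta^2-o(1)$. By Lemma~\ref{lem:count}, $A_Q$ contains at
least $((1-\beta^2)^2-o(1))n\ge g(c)n$ whole pairs, and hence at least that many
vertices. If $\beta>1/2$, the union of the sets $A_Q$ has area at least
$1/2-o(1)$, so it contains at least $(1/4-o(1))n$ vertices. These lie in at most
$q^2$ components, one of which has at least $n/(5q^2)=g(c)n$ vertices.
\end{proof}

\subsection{Proof of part (ii) of Theorem~\ref{thm:online}}

Fix any strategy. In this subsection $k:=\lfloor\frac13\log\log n\rfloor$, so that
\begin{equation}\label{eq:scale}
s^3/n=(3\cdot5^{3/2}+o(1))\,k/c\le34k/c.
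\end{equation}
The first lemma is the coupon collector estimate of~\cite{MS}.

\begin{lemma}\label{lem:coupon}
W.h.p.\ at most $J:=\lceil4s^4/n\rceil$ boxes are empty after round
$\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
Let the game continue beyond round $n$, with arbitrary choices. While exactly $j$
boxes are empty, each round offers two points in empty boxes with conditional
probability $j^2/s^4$, and then one of these boxes becomes occupied. The time
needed to reach $J$ empty boxes is thus stochastically dominated by a sum $T$ of
independent geometric variables with means $s^4/j^2$, for $J<j\le s^2$. We have
\[
\Ee T\le\frac{s^4}{J}\le\frac n4,\qquad
\operatorname{Var}T\le\sum_{j>J}\frac{s^8}{j^4}\le\frac{s^8}{J^3}
\le\frac{n^2}{16J}.
\]
Chebyshev's inequality gives $\Pee(T>n/2)\le1/J=o(1)$.
\end{proof}

Call a strip \emph{ripe} if it has at most $km/2$ empty boxes. The player cannot
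keep a ripe strip closed for long.

\begin{lemma}\label{lem:strip}
For each strip, the expected number of rounds at whose start it is both ripe and
closed is at most $2ks^3/b^2$.
\end{lemma}

\begin{proof}
Put $\delta:=1/(2b)$ and $z_i:=\delta^{4^i}s$ for $0\le i\le k$. Then $z_0=m/2$
and $z_{i+1}\le z_i/2$. Moreover $z_k\ge1$, because $4^k\le(\log n)^{2/3}$ and
$\log(1/\delta)=O(\log\log n)$ imply $\delta^{4^k}=n^{-o(1)}$.

Let $N_i$ be the current number of lines of the strip with at most $k-i$ empty
boxes. It never decreases. For $0\le i<k$, say that a round has \emph{type $i$} if
at its start
\[
N_i\ge z_i\quad\text{and}\quad N_{i+1}<z_{i+1}.
\]
A ripe strip has $N_0\ge m/2=z_0$. A closed strip has no completely occupied line,
so $N_k=0<z_k$. Hence every round counted in the lemma has at least one type.

At the start of a round of type $i$, at least $z_i/2$ lines have exactly
$k-i\ge1$ empty boxes. With conditional probability at least $z_i^2/(4s^4)$, both
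offered points fall in empty boxes of these lines. Then $N_{i+1}$ increases,
whichever point is kept. But $N_{i+1}$ can increase in at most
$\lceil z_{i+1}\rceil\le2z_{i+1}$ rounds of type $i$. The expected number of
rounds of type $i$ is therefore at most
\[
2z_{i+1}\cdot\frac{4s^4}{z_i^2}=8s^3\delta^{2\cdot4^i}\le8s^3\delta^2
=\frac{2s^3}{b^2}.
\]
Summing over the $k$ types proves the lemma.
\end{proof}

By~\eqref{eq:scale}, $J\le150ks/c=\beta ks/4\le s(\log n)^{3/2}$. Each box lies in
two strips. So by Lemma~\ref{lem:coupon}, w.h.p.\ the number of strips that are
not ripe after round $\lfloor n/2\rfloor$ is at most
\[
\frac{2J}{km/2}\le\frac{\beta s}{m}=\beta b.
\]
A strip that is ripe at that time and closed at the end is both ripe and closed at
the start of at least $n/2$ rounds. By Lemma~\ref{lem:strip}, Markov's inequality
and~\eqref{eq:scale}, the probability that such a strip exists is at most
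\[
2qb\cdot\frac{2ks^3/b^2}{n/2}=O(k^2/b)=o(1).
\]
Thus w.h.p.\ the process ends with at most $J$ empty boxes and at most $\beta b$
closed strips, and Lemma~\ref{lem:giant} applies. \qed

\subsection{Proof of part (ii) of Theorem~\ref{thm:offline}}

Here $n/s^3=(5^{-3/2}+o(1))c\ge c/12$. Call a set of boxes \emph{avoidable} if it
does not contain both points of any pair. Whatever points are kept, every set of
empty boxes is avoidable. A given set of $j$ boxes is avoidable with probability
\begin{equation}\label{eq:avoid}
(1-j^2/s^4)^n\le\exp\bigl(-cj^2/(12s)\bigr).
\end{equation}

First take $j=\lceil s(\log n)^{3/2}\rceil$. There are at most $s^{2j}$ sets of
$j$ boxes, so by~\eqref{eq:avoid} w.h.p.\ none of them is avoidable. Every choice
of points then leaves at most $s(\log n)^{3/2}$ boxes empty.

For the strips we use planar duality in its standard form (see
\cite[Section~4.2]{BR}): in a rectangle of boxes, either a grid path of occupied
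boxes joins two given opposite sides, or a king's path of empty boxes joins the
other two. A closed strip therefore contains a king's path of $m$ empty boxes.

Suppose that some choice leaves more than $\beta b$ strips closed. Then
$\ell:=\lceil\beta b/2\rceil$ of them have the same direction, and so are
disjoint. This gives an avoidable set that is the union of $\ell$ disjoint king's
paths of $m$ boxes each. Its size is $j:=\ell m\ge\beta s/2=300s/c$. Since
$m=n^{1/3+o(1)}$, the number of such unions is at most $(s^28^m)^\ell\le9^j$.
By~\eqref{eq:avoid}, one of them is avoidable with probability at most
$9^je^{-25j}=o(1)$.

Hence w.h.p.\ the hypotheses of Lemma~\ref{lem:giant} hold for all choices at
once. \qed

\section{Concluding remarks}

The two halves of the online proof show the same balance. At the threshold, a wall
of length about $s/c$ and thickness about $\log\log n$ is forced to have a small
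constant density of occupied boxes. Then about $\log\log n$ squarings reduce the
number of nearly completed paths to zero. In the other direction, a typical line
in a tile of side about $cs$ has only a small multiple of $\log\log n$ empty
boxes, which is too few squarings to keep all lines incomplete.

\medskip
\emph{The order of the largest component.}
Write $r_0$ for $(n\log\log n)^{-1/3}$ online and for $n^{-1/3}$ offline. For $r$
slightly below $r_0$, M\"uller and Sp\"ohel place the optimal order of the largest
component between $(r/r_0)^{12}n$ and $(r/r_0)^6n$, and ask for its true value.
Theorems~\ref{thm:online} and~\ref{thm:offline} show that the exponent is $6$ when
$r/r_0$ is a small constant. We have not treated the whole range in their
question, where $r/r_0$ tends to zero, nor the variant with more than two points
per round. Our bounds also leave open their conjectures that, for fixed $c$, the
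optimal proportion of vertices in the largest component converges.

\end{document}
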